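# Beyond the Bounded Null: Randomization Inference, Half-Sample Effects, and Confidence Intervals for Nearly Average Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher's randomization test is known to be valid when no unit has a positive effect, so its confidence interval bounds the largest effect. We determine how the same test behaves when effects have both signs. Let $\gamma$ be the probability that a random half of the units has a nonpositive total effect, even after logarithmically many units are added or removed adversarially. In balanced experiments, the level-$\alpha$ difference-of-means test rejects with probability at most $\alpha/\gamma$. This holds at every sample size, for arbitrary real outcomes. The case $\gamma=1$ is the bounded null. The case $\gamma=1/2$ shows that twice the ordinary $p$-value is valid for the average effect, up to the contribution of a few units. Neither the factor nor the exemption can be removed. In paired and Bernoulli experiments, the usual lower confidence limit also bounds the mean of all but the $O(\log(1/\alpha))$ smallest effects, with error at most $4\alpha$.

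## 1. Motivation

A researcher who inverts a randomization test obtains an interval for a constant treatment effect. Effects are rarely constant, so she needs to know what else the interval covers. Caughey, Dafoe and Miratrix (2017) gave the first general answer. For a large class of statistics, the lower limit is a valid bound for the *maximum* individual effect, whatever the outcomes.

The maximum is usually far from the quantity of interest. The classical target is the average effect, for which no useful assumption-free bound exists: one unobserved potential outcome can move the average anywhere. This leaves a wide gap. The ordinary test is exact for the maximum, and no test works for the mean. Where in between does the ordinary test stop working?

We show that in balanced experiments it keeps working almost all the way to the mean. The answer depends on one number. Choose a random half of the units and ask whether their effects have a nonpositive sum. If this happens with probability $\gamma$, and is robust to changing logarithmically many units, then

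$$\Pr(p\le\alpha)\le\alpha/\gamma .$$

Here $p$ is the unmodified Fisher $p$-value for the difference of means. We do not studentize, trim or penalize it, and we place no bound or moment condition on the outcomes. The result covers complete randomization with equal arms, rerandomization, fair coin flips and matched pairs.

Three consequences follow.

1. The ordinary lower limit exceeds the average effect, plus a remainder, with probability at most $2\alpha$. The remainder is of order $(\log N)/N$ times the largest deviation of an effect from the average. It does not involve the scale of the outcomes.
2. When units or pairs are assigned independently, the limit bounds a trimmed mean of the effects. The number trimmed does not grow with the sample size.
3. The bound describes the true worst case. For every vector of effects, there are outcomes and levels at which it is attained, up to the exempted units.

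We review earlier work, explain the idea, and then state the results. All proofs are in the Appendix.

## 2. Current Perspectives on Heterogeneous Effects

One line of work keeps finite-sample validity and changes the estimand. Caughey, Dafoe, Li and Miratrix (2023) extend the bounded null to quantiles of the individual effects, and Du and Li (2026) obtain asymptotically sharp bands for them. These results do not concern averages.

A second line keeps the average and gives up exactness. Permutation tests of means are asymptotically valid with equal arms or after studentization (Romano 1990; Chung and Romano 2013; Wu and Ding 2021). These theorems require that no unit dominate. Chen, Kiesel and Woody (2026) show how badly conventional intervals can fail otherwise.

A third line restricts the outcomes. Freidling (2026) and Sandoval et al. (2026) use concentration inequalities and need known bounds on the outcomes. The closest work is that of Sudijono, Dobriban and Tchetgen Tchetgen (2026). For *binary* outcomes, they prove that Fisher's test is valid for the average effect in three balanced designs, and that twice the $p$-value is valid in any exchangeable design. They note that the test can be anticonservative for other outcomes, and they leave the nonbinary case open. Our results address that case. For binary outcomes theirs remain sharper.

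Several tools below have antecedents. The view of Fisher's limits as quantiles of subsample means goes back to Hartigan (1969). Our coupling is built one coordinate at a time, following Marton (1986). It exploits the fact behind Chang's inequality that a large subset of the cube has small squared biases (Impagliazzo, Moore and Russell 2014). Chakrabarti and Regev (2012) and Rao and Yehudayoff (2022) prove related results on inner products between two large sets. The count of pairs in Theorem 4 refines the tournament argument of Barber et al. (2021), which Sudijono et al. also use.

## 3. Intuition for Validity beyond the Bounded Null

Consider $N$ units with fixed potential outcomes $Y_i(0),Y_i(1)$. Write $\tau_i=Y_i(1)-Y_i(0)$ for the effect and $m_i=\{Y_i(0)+Y_i(1)\}/2$ for the midpoint. The assignment $W\in\{0,1\}^N$ has a known law, and we observe $Y_i=Y_i(W_i)$. Define

$$T(w,y)=\sum_i(2w_i-1)y_i,\qquad p={\Pr}^*\{T(W^*,Y)\ge T(W,Y)\},$$

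where $W^*$ is a fresh draw from the design. When the number treated is fixed, this is the usual $p$-value for the difference of means.

Let $f(w)=T(w,m)$, and let $D(w,w')$ be the set of units on which two assignments differ. Since $Y_i(w_i)=m_i+(w_i-\tfrac12)\tau_i$, the $p$-value at assignment $w$ is

$$p(w)={\Pr}^*\Big\{f(W^*)-f(w)\ \ge\sum_{i\in D(w,W^*)}\tau_i\Big\}.\tag{1}$$

So a redrawn assignment counts toward $p$ whenever two things happen: it has at least as large a value of $f$, and the switched units have a nonpositive total effect. The first condition alone defines a valid $p$-value. Under the bounded null the second condition always holds, which recovers the known result for this statistic.

In a balanced design the switched units form a random half of the sample. If the second condition had probability $\gamma$ and were independent of the first, the $p$-value would shrink by at most the factor $\gamma$.

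This loss can occur. Assign 104 units by fair coins. Four have enormous outcomes and no effect. The rest have midpoint zero, with effect $+1$ for fifty and $-1$ for fifty. The average effect is zero. With probability $1/16$ all four large units are treated, and then

$$p=\tfrac1{16}\Pr\{\mathrm{Bin}(100,\tfrac12)\le50\}\approx0.034 .$$

A test at level $0.034$ therefore rejects with probability at least $0.0625$.

The difficulty is that the two conditions are not independent. We must study the switched set when both assignments are conditioned to lie in a small rejection region. Conditioning one assignment on an event of probability $\alpha$ can change the status of order $\sqrt{N\log(1/\alpha)}$ units, which is a first-order effect. But a unit is switched according to the *product* of two independent signs, and biases multiply. We show that the switched set differs from a perfectly random half in only about $\log(1/\alpha)$ units.

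## 4. Formal Exposition of Validity beyond the Bounded Null

**Definition: Cells and design concentration.** Partition the units into $n\ge2$ *cells* and fix a reference assignment $w^\circ$. Suppose every possible assignment either agrees with $w^\circ$ throughout cell $j$ ($\varepsilon_j=1$) or reverses it there ($\varepsilon_j=-1$). The *concentration* of the design is

$$\Lambda=2^n\max_e\Pr(\varepsilon=e).$$

Every design has this form, with single units as cells. The useful cases are these:

- Fair coins applied to units, matched pairs or clusters have $\Lambda=1$.
- Complete randomization with equal arms has $\Lambda=2^N/\binom{N}{N/2}\le\sqrt{2N}$.
- Rerandomization with equal arms and acceptance probability $a$ has $\Lambda\le\sqrt{2N}/a$, for any acceptance rule fixed in advance.

Let $t_j$ be the total effect in cell $j$, and write $t(B)=\sum_{j\in B}t_j$.

**Definition: Half-sample probability.** Let $A$ be a uniformly random subset of the cells. For an integer $k\ge0$, set

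$$\gamma_k=\Pr\{t(B)\le0\text{ for every }B\text{ with }|B\triangle A|\le k\}.$$

This number depends only on the effects. It equals one exactly when every $t_j\le0$. In that case (1) gives $\Pr(p\le\alpha)\le\alpha$.

**Theorem 1.** *Let $\alpha,\gamma\in(0,1)$, and let the integer $k$ satisfy*

$$(3/2)^k\ \ge\ \frac{\sqrt2\,\Lambda}{\alpha}\Big(\frac{n}{1-\gamma}\Big)^{3/2}.\tag{2}$$

*For all potential outcomes with $\gamma_k\ge\gamma$,*

$$\Pr(p\le\alpha)\le\alpha/\gamma .$$

*Moreover, for every integer $j\ge0$ and every $\eta\in(0,1)$,*

$$(1-\eta)\,\gamma_j\,\Pr(p\le\alpha)\ \le\ \alpha+\Lambda\,\eta^{-1/2}(2/3)^{j+1}.\tag{3}$$

Inequality (3) shows that the dependence of $k$ on $n$ in (2) serves only to obtain the exact constant.

For a vector $x$, let $\|x\|_{(k)}$ be the sum of its $k$ largest absolute entries. Taking $\gamma=1/2$ gives a version of Neyman's null.

**Corollary 2.** *Suppose $(3/2)^k\ge4\Lambda n^{3/2}/\alpha$ and*

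$$\sum_jt_j+2\|t\|_{(k)}\le0.\tag{4}$$

*Then $\Pr(p\le\alpha)\le2\alpha$.*

A design with few strata has moderate $\Lambda$ and is already covered. Designs with many small strata, such as permuted blocks, are covered by a variant.

**Proposition 3.** *Suppose $n\ge2$ strata are assigned independently, and that within each stratum every assignment is as likely as its complement. Let $s_j$ be the sum of $|\tau_i|$ over stratum $j$. If $(3/2)^k\ge4n^{3/2}/\alpha$ and $\sum_i\tau_i+2\|s\|_{(k)}\le0$, then $\Pr(p\le\alpha)\le2\alpha$.*

Condition (4) charges for extreme effects of either sign. When cells are independent, only the lowest effects need to be exempted.

**Theorem 4.** *Suppose $\Lambda=1$. Let $k\ge1$ satisfy $(3/2)^{k+1}\ge4/\alpha$, and let $n>2k$. If the $n-2k$ largest $t_j$ have a nonpositive sum, then $\Pr(p\le\alpha)\le4\alpha$.*

All of these results also apply after a fixed transformation of the outcomes, with effects measured on the transformed scale. Subtracting covariate predictions fixed before assignment changes only the midpoints, which are arbitrary.

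## 5. Confidence Intervals for Nearly Average Effects

Let $p_c$ be the $p$-value computed from the adjusted outcomes $Y_i-cW_i$. It is nondecreasing in $c$. The usual lower limit for a constant effect is $L=\inf\{c:p_c>\alpha\}$.

For a set $A$ of cells, let $\theta(A)$ be the largest average effect per unit over nonempty sets $B$ of cells with $|B\triangle A|\le k$. Let $q_\gamma$ be the smallest $c$ with $\Pr\{\theta(A)\le c\}\ge\gamma$, for uniformly random $A$.

Write $\bar\tau$ for the average effect and $\bar\tau_j$ for the average effect in cell $j$. Let $\Delta_k$ be the mean of the $k$ largest values of $|\bar\tau_j-\bar\tau|$.

**Corollary 5.** *The following hold for all potential outcomes.*

*(a) Under (2), $\Pr(L>q_\gamma)\le\alpha/\gamma$.*

*(b) If the cells have equal size, $k$ is as in Corollary 2, and $n>2k$, then*

$$\Pr\Big(L>\bar\tau+\frac{2k}{n-2k}\,\Delta_k\Big)\le2\alpha .$$

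*(c) If the cells have equal size and the design and $k$ are as in Theorem 4, then $L$ exceeds the mean of the $n-2k$ largest $\bar\tau_j$ with probability at most $4\alpha$.*

Negating the outcomes gives the same statements for upper limits.

Part (a) gives a single interval a whole scale of interpretations. It bounds the maximum effect with error $\alpha$, the upper quartile of $\theta(A)$ with error $4\alpha/3$, and its median with error $2\alpha$.

Part (b) locates that median near the average effect. If $\log(\Lambda/\alpha)=O(\log n)$ and $\Delta_k=o(\sqrt n/\log n)$, the remainder is $o(n^{-1/2})$. A known bound on the spread of the *effects* makes the remainder computable, however heavy-tailed the outcomes are.

Part (c) has a simple consequence when no unit is harmed. The trimmed mean is then at most $n\bar\tau/(n-2k)$. Hence $(1-2k/n)L$ is a lower confidence bound for the average effect itself, with error at most $4\alpha$ and no upper bound on outcomes or effects.

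## 6. Sharpness

The factor $1/\gamma$ is attained for every vector of effects, up to a few cells.

**Proposition 6.**

*(a) Suppose $\Lambda=1$. Fix any effects and any set $J$ of $r$ cells, and put $g=\Pr\{t(A\setminus J)\le0\}$. There are potential outcomes with these effects for which, at level $\alpha=2^{-r}g$,*

$$\Pr(p\le\alpha)\ge\alpha/g .$$

*(b) Fix $r\ge1$ and $\alpha>2^{-r-1}$, and let $1\le k=o(\sqrt n)$. Under fair coins or complete randomization with equal arms, there are potential outcomes satisfying (4) for which $\liminf_n\Pr(p\le\alpha)\ge2^{-r}$, with $n$ running through the even integers.*

In (a), $g$ is the half-sample probability with $r\le\log_2(1/\alpha)$ cells left out. Letting $\alpha$ decrease to $2^{-r-1}$ in (b) shows that the constant 2 in Corollary 2 cannot be lowered, even if $o(\sqrt n)$ cells are exempted.

The exemption is also necessary, for every test and every design. The argument is of the type introduced by Bahadur and Savage (1956).

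**Proposition 7.** *Let $n>2k$. If a test rejects with probability at most $b$ whenever (4) holds, then its power is at most $2^{2k+1}b$ against every alternative. The same is true with the null hypothesis of Theorem 4 in place of (4).*

A test with error of order $\alpha$ and useful power must therefore exempt at least of order $\log(1/\alpha)$ cells. Theorem 4 achieves this order, as does (3) for fixed $\Lambda$ and $\eta$.

## 7. Practical and Theoretical Relevance

The results apply to analyses that have already been run, since they change only the interpretation. The table evaluates Corollary 5(b) at nominal one-sided level $\alpha=0.025$, so that the guaranteed error is $0.05$.

| Design | Units | $k$ | Remainder |
|---|---|---|---|
| Complete randomization | $10^4$ | 59 | $0.012\,\Delta_k$ |
| Rerandomization, $a=0.001$ | $10^4$ | 76 | $0.016\,\Delta_k$ |
| Matched pairs | $10^4$ | 45 | $0.019\,\Delta_k$ |
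| Complete randomization | $10^6$ | 82 | $0.00017\,\Delta_k$ |

With independent cells, smaller exemptions cost little. Taking $j=20$ and $\eta=0.05$ in (3) bounds the error by $0.055$ at every sample size, whenever (4) holds with $k=20$. By Theorem 4, the nominal $98.75\%$ lower limit is a $95\%$ bound for the mean of all but the 28 smallest cell effects.

The results also separate two sources of trouble. Extreme *outcomes* can at most double the error. Only extreme *effects* can shift what the interval covers. This matters for outcomes such as spending or revenue, where a few units may dominate the variation although the treatment moves each of them only modestly.

## 8. Conclusion

The bounded null and Neyman's null are two points on one scale. Fisher's test has error at most $\alpha$ divided by the probability that a random half of the sample shows no net benefit, after allowing for a few units. Its confidence limit is therefore informative about a nearly average effect, and not only about the maximum.

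Some questions remain. We have not treated rank statistics. With a fixed treated fraction other than one half, $\Lambda$ is exponentially large and our bounds require exempting a positive fraction of the sample; the unstudentized test can then fail even asymptotically (Romano 1990). Finally, the best constant in Theorem 4 lies between 2 and 4, and we have not determined it.

## A. Supplementary Appendix

We identify assignments with sign vectors $e\in\{-1,1\}^n$ and write $C(e,e')=\{j:e_j\ne e'_j\}$. Then

$$f(e)=\sum_j\mu_je_j,\qquad\mu_j=\sum_{i\in\text{cell }j}(2w_i^\circ-1)m_i,$$

and (1) becomes

$$p(e)={\Pr}^*\{f(\varepsilon^*)-f(e)\ge t(C(e,\varepsilon^*))\}.\tag{5}$$

### A.1 Two Lemmas on the Cube

**Lemma A1.** *Let $X,X'$ be independent random vectors in $\{-1,1\}^n$, with point probabilities at most $\rho2^{-n}$ and $\rho'2^{-n}$ respectively. On an extension of the probability space there is a uniform vector $Z$ such that $K=\#\{j:Z_j\ne X_jX'_j\}$ satisfies*

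$$E(3/2)^K\le\sqrt{\rho\rho'} .$$

*If $X$ and $X'$ are uniform on increasing sets, then $Z_j\ne X_jX'_j$ only where $X_j=X'_j=1$.*

*Proof.* Reveal the coordinates in order. Put

$$x_j=E(X_j\mid X_1,\dots,X_{j-1}),\qquad x'_j=E(X'_j\mid X'_1,\dots,X'_{j-1}).$$

Given the past, including any auxiliary coins used so far, $X_j$ and $X'_j$ are independent with these means. Write $a=|x_j|$ and $b=|x'_j|$. Let $\sigma,\sigma'$ be the signs of $x_j,x'_j$, with the sign of zero taken to be $+1$.

The event $\{X_j=\sigma,\ X'_j=\sigma'\}$ has conditional probability $(1+a)(1+b)/4$. On this event, use a fresh coin to set $Z_j=-X_jX'_j$ with probability $2ab/\{(1+a)(1+b)\}\le1/2$. In all other cases set $Z_j=X_jX'_j$. Let $I_j$ indicate a reversal. Then

$$E(I_j\mid\text{past})=ab/2,\qquad E(Z_j\mid\text{past})=x_jx'_j-\sigma\sigma'ab=0 .$$

Hence $Z$ is uniform.

Let $G_j=(1+x_jX_j)(1+x'_jX'_j)$, which is positive almost surely. By the chain rule, $\prod_jG_j$ is $4^n$ times the probability of the realized pair $(X,X')$. So $\prod_jG_j\le\rho\rho'$.

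Put $\phi(a)=(\sqrt{1+a}+\sqrt{1-a})/2$. Its power series gives $\phi(a)\le1-a^2/8$. With $v=\sqrt{ab}$ we have $a^2+b^2\ge2v^2$ and $(1+a)(1+b)\ge(1+v)^2$. A reversal occurs only when $G_j=(1+a)(1+b)$, so

$$
\begin{aligned}
E\{G_j^{-1/2}(3/2)^{I_j}\mid\text{past}\}
&=\phi(a)\phi(b)+\frac{ab}{4\sqrt{(1+a)(1+b)}}\\
&\le1-\frac{v^2}{4}+\frac{v^4}{64}+\frac{v^2}{4(1+v)}\\
&=1-\frac{v^3}{4(1+v)}+\frac{v^4}{64}\ \le\ 1 .
\end{aligned}
$$

Iterating gives $E\{(\prod_jG_j)^{-1/2}(3/2)^K\}\le1$, which proves the bound.

For an increasing set, a prefix followed by $+1$ has at least as many completions as the same prefix followed by $-1$. In that case $x_j,x'_j\ge0$, so $\sigma=\sigma'=1$. ∎

**Lemma A2.** *Let $n\ge2$. If $S\subseteq\{-1,1\}^n$ has uniform measure at least $\gamma$, then the points within Hamming distance one of $S$ have measure at least $\gamma+2\gamma(1-\gamma)/n$.*

*Proof.* Let $a$ be the measure of $S$, and let $b$ be the measure of the points outside $S$ with a neighbor in $S$. Write $Z^{(j)}$ for $Z$ with coordinate $j$ reversed. The Poincaré inequality on the cube (O'Donnell 2014, Section 2.3) states that

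$$a(1-a)\le\tfrac14\sum_j\Pr\{1_S(Z)\ne1_S(Z^{(j)})\}.$$

Each summand is at most $2b$, so $b\ge2a(1-a)/n$. Finally, $a+2a(1-a)/n$ is nondecreasing on $[0,1]$ when $n\ge2$. ∎

### A.2 Proof of Theorem 1 and Corollary 2

Let $P$ be the law of $\varepsilon$, let $R=\{e:p(e)\le\alpha\}$, and let $\beta=P(R)$. We may assume $\beta>0$.

Order $R$ by $f$ and cut its conditional law at the $\eta$-quantile, splitting an atom if necessary. This gives

$$P(\cdot\mid R)=\eta Q_1+(1-\eta)Q_2,$$

where $f(e)\le f(e')$ for all $e$ in the support of $Q_1$ and all $e'$ in the support of $Q_2$. Note that $P\ge\eta\beta Q_1$ and $P\ge(1-\eta)\beta Q_2$.

By (5), every $e$ in the support of $Q_1$ satisfies

$$\alpha\ge p(e)\ge(1-\eta)\beta\,Q_2\{e':t(C(e,e'))\le0\}.$$

Draw $X\sim Q_1$ and $X'\sim Q_2$ independently, and put $C=C(X,X')$. Averaging over $X$ gives

$$\alpha\ge(1-\eta)\beta\,\Pr\{t(C)\le0\}.\tag{6}$$

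Apply Lemma A1 with $\rho=\Lambda/(\eta\beta)$ and $\rho'=\Lambda/\{(1-\eta)\beta\}$. The set $A$ of coordinates where $Z$ equals $-1$ is uniformly random, and $|A\triangle C|=K$. By Markov's inequality,

$$\Pr\{t(C)\le0\}\ \ge\ \gamma_j-\Pr(K>j)\ \ge\ \gamma_j-\frac{\Lambda\,(2/3)^{j+1}}{\beta\sqrt{\eta(1-\eta)}} .$$

Substituting into (6) proves (3).

Now assume (2) and $\gamma_k\ge\gamma$. Condition (2) forces $k\ge1$. Put $u=(1-\gamma)/n\le1/2$. Any set within distance one of a set counted in $\gamma_k$ is counted in $\gamma_{k-1}$. Lemma A2 therefore gives $\gamma_{k-1}\ge\gamma(1+2u)$.

Use (3) with $j=k-1$ and $\eta=u/2$. Condition (2) says exactly that $\Lambda\eta^{-1/2}(2/3)^k\le\alpha u$. Also $(1-u/2)(1+2u)\ge1+u$. Hence

$$\gamma(1+u)\beta\le\alpha(1+u),$$

which proves the theorem.

For the corollary, replacing $A$ by its complement shows that $t(A)\le\frac12\sum_jt_j$ with probability at least $1/2$. On that event, every $B$ with $|B\triangle A|\le k$ has

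$$t(B)\le\tfrac12\sum_jt_j+\|t\|_{(k)}\le0 .$$

Thus $\gamma_k\ge1/2$. At $\gamma=1/2$, condition (2) is the stated condition on $k$. ∎

### A.3 Proof of Proposition 3

In each stratum, choose a representative from each complementary pair of assignments. Write the assignment as $(U,\varepsilon)$, where $U$ lists the representatives and $\varepsilon$ records which strata are reversed. Under the design, $\varepsilon$ is uniform and independent of $U$.

Construct $Q_1,Q_2$ as in A.2, using (1). Their densities with respect to the design are at most $\rho=1/(\eta\beta)$ and $\rho'=1/\{(1-\eta)\beta\}$. Draw $(U,X)\sim Q_1$ and $(U',X')\sim Q_2$ independently. Inequality (6) holds with $t(C)$ replaced by the total effect $S$ of the switched units.

Let $h_1,h_2$ be the densities of the laws of $U,U'$ with respect to the design law of $U$. Given $U$, the point probabilities of $X$ are at most $2^{-n}\rho/h_1(U)$, and similarly for $X'$. Apply Lemma A1 conditionally on $(U,U')$. We have

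$$E\,h_1(U)^{-1/2}=E_{\rm design}\,h_1^{1/2}\le1,$$

and likewise for $h_2$. So $E(3/2)^K\le\sqrt{\rho\rho'}$ still holds.

Given $(U,U')$,

$$S=\tfrac12\sum_i\tau_i-\tfrac12\sum_ja_jX_jX'_j,\qquad a_j=\sum_{i\in\text{stratum }j}\tau_i(2U_i-1)(2U'_i-1),$$

and $|a_j|\le s_j$. The set $H=\{z:\sum_ja_jz_j\ge0\}$ has measure at least $1/2$. By Lemma A2, $Z$ lies within distance one of $H$ with conditional probability at least $\frac12+\frac1{2n}$.

If this happens and $K\le k-1$, then the vector $(X_jX'_j)_j$ is within distance $k$ of $H$. Consequently $S\le\frac12\sum_i\tau_i+\|s\|_{(k)}\le0$. Therefore

$$\Pr(S\le0)\ \ge\ \frac12+\frac1{2n}-\frac{(2/3)^k}{\beta\sqrt{\eta(1-\eta)}} .$$

This is the bound used in A.2 with $\gamma=1/2$ and $\Lambda=1$. The same choice $\eta=1/(4n)$ gives $\beta\le2\alpha$. ∎

### A.4 Proof of Theorem 4

Reverse $w^\circ$ in some cells if necessary, so that every $\mu_j\ge0$. Since $\Lambda=1$, the set $C(e,\varepsilon^*)$ is uniformly random. Thus (5) reads

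$$p(e)=\Pr\Big\{\sum_{j\in A}(2\mu_je_j+t_j)\le0\Big\}.$$

This is nonincreasing in each $e_j$, so $R=\{p\le\alpha\}$ is an increasing set. Suppose that its measure $\beta$ exceeds $4\alpha$. Let $X,X'$ be independent and uniform on $R$, and put $C=C(X,X')$. We bound $\Pr\{t(C)\le0\}$ in two incompatible ways.

*Lower bound.* Lemma A1 provides a uniformly random set $A\supseteq C$ with $|A\setminus C|=K$ and

$$\Pr(K>k)\le(2/3)^{k+1}/\beta<1/16 .$$

Sort the cell effects as $t_{(1)}\le\dots\le t_{(n)}$. The hypothesis implies $\nu:=-t_{(2k)}\ge0$. Put $\tilde t_j=\max(t_j,-\nu)$. Then

$$\sum_j\tilde t_j=-2k\nu+\sum_{j>2k}t_{(j)}\le-2k\nu .$$

So $\tilde t(A)\le-k\nu$ with probability at least $1/2$. If also $K\le k$, then

$$t(C)\le\tilde t(C)\le\tilde t(A)+k\nu\le0 .$$

Hence $\Pr\{t(C)\le0\}>7/16$.

*Upper bound.* Generate $X,X'$ from independent uniform variables $V,V'$ on $(0,1)$, by listing $R$ in decreasing order of $f$. If $V'<V$ and $t(C)\le0$, then $X'$ counts toward $p(X)$ in (5). Since $p(X)\le\alpha$, the assignments that count make up at most a fraction $c=\alpha/\beta<1/4$ of $R$. Therefore

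$$\Pr\{V'<V,\ t(C)\le0\mid V\}\le\min(V,c).$$

The set $C$ is symmetric in $X$ and $X'$, so

$$\Pr\{t(C)\le0\}\le2E\min(V,c)=2c-c^2<7/16 .$$

This contradiction proves the theorem. ∎

### A.5 Proof of Validity of the Confidence Intervals

The difference $T(W^*,Y-cW)-T(W,Y-cW)$ is affine in $c$, with slope $2\sum_iW_i(1-W_i^*)\ge0$. So $p_c$ is nondecreasing, and $L>c$ implies $p_c\le\alpha$. Moreover, $p_c$ is the ordinary $p$-value for potential outcomes with effects $\tau_i-c$.

For (a), the half-sample probability $\gamma_k$ of these shifted effects is $\Pr\{\theta(A)\le c\}$. Take $c=q_\gamma$ and apply Theorem 1.

For (b), take $c=\bar\tau+d$ with $d=2k\Delta_k/(n-2k)$. After division by the cell size, the left side of (4) for the shifted effects is at most

$$-nd+2k(\Delta_k+d)=0 .$$

Apply Corollary 2.

For (c), take $c$ to be the trimmed mean and apply Theorem 4. ∎

### A.6 Proof of Sharpness

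*Proposition 6(a).* Choose the midpoints so that $\mu_j=M>\sum_l|t_l|$ for $j\in J$, and $\mu_j=0$ otherwise. Let $E$ be the set of assignments equal to $+1$ throughout $J$.

For $e\in E$, any assignment outside $E$ lowers $f$ by at least $2M$, so it does not count in (5). Assignments inside $E$ leave $f$ unchanged. Thus

$$p(e)={\Pr}^*\{\varepsilon^*\in E,\ t(C(e,\varepsilon^*))\le0\}.\tag{7}$$

When $\Lambda=1$, this equals $2^{-r}g=\alpha$. Also $P(E)=2^{-r}=\alpha/g$.

*Proposition 6(b).* Take single units as cells, with $\varepsilon_j=1$ meaning treatment. Let

$$t_j=(-1)^j-\delta,\qquad\delta=2k/(n-2k).$$

Then (4) holds with equality. For large $n$, the null hypothesis of Theorem 4 also holds with equality. Choose the midpoints as in (a), with $J=\{1,\dots,r\}$. In either design, $P(E)\to2^{-r}$.

Given $e\in E$ and $\varepsilon^*\in E$,

$$t(C)=\tfrac12\sum_{j>r}t_j-\tfrac12\sum_{j>r}t_je_j\varepsilon_j^* ,$$

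which has conditional mean $O(k+r)=o(\sqrt n)$. The scores $t_je_j$ are bounded and their mean square tends to one. By Chebyshev's inequality, their mean tends to zero in probability when $e$ is drawn from the design given $E$.

Hence $2t(C)/\sqrt n$ is asymptotically standard normal. This follows from Lindeberg's theorem for fair coins, and from Hájek's (1960) central limit theorem for sampling without replacement in the other design. By (7), $p\to2^{-r-1}<\alpha$ in probability on $E$, which proves the claim. ∎

*Proposition 7.* Fix any potential outcomes, and choose one unit from each of $2k+1$ cells. Fix one of the $2^{2k+1}$ treatment patterns for these units. For each of them, change the potential outcome that is unobserved under this pattern, so that its effect falls by $M$.

For large $M$ the new potential outcomes satisfy (4), since the left side is at most $-(2k+1)M+2kM+O(1)$. They also satisfy the null hypothesis of Theorem 4, since at least one altered cell survives the trimming.

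The data are unchanged whenever the chosen pattern occurs. So under the original potential outcomes, the probability that the pattern occurs and the test rejects is at most $b$. Summing over the patterns completes the proof. ∎
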